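\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\lin}{\operatorname{lin}}

\begin{document}
\title{Berline--Vergne valuation and the variance of the spectrum at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

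\begin{abstract}
The global version of Hertling's conjecture, stated by Dimca for polynomials and by Douai for tame functions on affine varieties, predicts that the variance of the spectrum at infinity is at least one twelfth of its range. Berline and Vergne's valuation lets us write this variance as a weighted sum of volumes of faces of the Newton polytope. On a torus all the weights are nonnegative, which proves the conjecture for convenient nondegenerate Laurent polynomials in every dimension.

We extend the formula beyond the toric setting, and obtain the conjecture for a large class of functions on varieties with nef logarithmic cotangent bundle, including general complete intersections in tori. On affine space, we show that a convenient nondegenerate polynomial satisfies the conjecture once its Newton polytope is dilated enough. Without the dilation, Dimca's conjecture is false in four or more variables.
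\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $U$ be a smooth complex affine variety of dimension $n\ge1$. A regular function $f$ on $U$ is \emph{tame} (cohomologically tame in \cite{Sab}) if it extends to a proper map that has no vanishing cycles outside $U$. Such a function has finitely many critical points. We denote their number, with multiplicities, by $\mu$, and always assume $\mu>0$. Hodge theory attaches to $f$ its \emph{spectrum at infinity}, a list of rational numbers
\[
0\le\alpha_1\le\dots\le\alpha_\mu\le n,\qquad \alpha_i+\alpha_{\mu+1-i}=n .
\]
This paper is about the \emph{variance}
\[
\Var(f):=\frac1\mu\sum_{i=1}^\mu\Big(\alpha_i-\frac n2\Big)^2 .
\]

\subsection{Motivation: the variance conjectures}
An isolated hypersurface singularity also has a spectrum, and Hertling \cite{Her} conjectured that its variance is \emph{at most} one twelfth of its range. Equality holds for weighted homogeneous singularities \cite{Dim,Her}, and Br\'elivet \cite{Bre} proved the inequality for plane curves. Recently, Becerra, Katzarkov and Lupercio \cite{BKL,BKL2} found a counterexample in four variables.

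At infinity the expected inequality points the other way. It was proposed by Dimca \cite{Dim} for polynomials (see also \cite[Section 1]{BH}). Douai \cite{Dou} stated it for all tame functions, his main case being that of Laurent polynomials, which arise as mirror partners of toric orbifolds.

\begin{conj}[Dimca, Douai]\label{conj:main}
Every tame function satisfies $\Var(f)\ge(\alpha_\mu-\alpha_1)/12$.
\end{conj}

For a convenient nondegenerate Laurent polynomial, the spectrum has range $n$ and is a weighted version of the $h^*$-vector of the Newton polytope. Douai \cite{Dou} expressed its variance through intersection numbers, and deduced the conjecture in some cases, for instance for polygons with primitive vertices. Lower bounds for reflexive polytopes are the subject of \cite{Dou3}.

We decide the conjecture in both of its original settings. The answer for Laurent polynomials is positive.

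\begin{thm}\label{thm:torus}
Every convenient nondegenerate Laurent polynomial in $n$ variables satisfies $\Var(f)>n/12$, and hence Conjecture \ref{conj:main}. The constant $n/12$ is best possible.
\end{thm}

The inequality is not special to tori. In the next statement, a \emph{good compactification} is a normal crossings compactification along whose boundary $f$ is nondegenerate (see Definition \ref{defn:good}).

\begin{thm}\label{thm:nef}
Suppose $(U,f)$ has a good compactification $(X,D)$ on which the pole divisor of $f$ is nef. Assume one of the following:
\begin{enumerate}
\item the bundle $\Omega^1_X(\log D)$ is nef;
\item $n\le 3$ and $K_X+D$ is nef.
\end{enumerate}
Then $\Var(f)\ge n/12$, and Conjecture \ref{conj:main} holds for $f$.
\end{thm}

Case (1) covers general complete intersections in tori, of any dimension and codimension (Corollary \ref{cor:ci}). Affine space falls under neither case, and there the answer is negative, although it becomes positive after dilation.

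\begin{thm}\label{thm:affine}\leavevmode
\begin{enumerate}
\item If $f$ is a convenient nondegenerate polynomial on $\C^n$, then $f(x_1^k,\dots,x_n^k)$ satisfies Conjecture \ref{conj:main} for all sufficiently large $k$.
\item The polynomial
\begin{equation}\label{equ:example}
f=x^6+y^7+z^7+u^6+x^6z+xy^5u+yz^3u^3
\end{equation}
is convenient and nondegenerate, hence tame. It has $\mu=1206$, $\alpha_1=4/7$, $\alpha_\mu=24/7$, and
\[
\Var(f)=\frac{\alpha_\mu-\alpha_1}{12}-\frac1{546\,\mu}.
\]
Conjecture \ref{conj:main} fails for polynomials in $n$ variables for every $n\ge4$.
\end{enumerate}
\end{thm}

Part (2) is the counterpart at infinity of the local counterexample in \cite{BKL}, and the mechanism behind it should be credited to that paper; see Remark \ref{rem:BKL}.

\subsection{Local formulas and positivity}
McMullen's formula counts the lattice points of a polytope by summing the volumes of its faces, each with a weight that depends only on a cone. Castillo and Liu \cite{CL} approached Ehrhart positivity through the signs of these weights. They chose the weights of Berline and Vergne \cite{BV}, which form a valuation that vanishes on cones containing a line. Because of this, weights can be added over a subdivision without being computed.

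We apply the same idea to the spectrum. The variance is a second order term in a sum over lattice points, so it involves cones of codimension at most two. The weights in codimension two contain Dedekind sums and have no evident sign. However, the cones around a given one fill up a plane, so these weights add up to zero. What remains is a sum over walls, whose weights are positive by convexity.

Let $Q\subset\R^n$ be a lattice polytope with $0$ in its interior, and let $G$ be a face of codimension two. We write $M(G)$ for the lattice volume of the pyramid $\conv(\{0\}\cup G)$, scaled so that a unimodular simplex has volume $1$. We write $J(G)$ for the lattice length of the edge dual to $G$ in the polar polytope. It is a positive rational number.

\begin{thm}\label{thm:wall}
If $f$ is a convenient nondegenerate Laurent polynomial with Newton polytope $Q$, then
\[
\sum_{i=1}^\mu\Big(\alpha_i-\frac n2\Big)^2=\frac{n\mu}{12}+\frac16\sum_{G}J(G)\,M(G),
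\]
where $G$ runs over the faces of $Q$ of codimension two.
\end{thm}

Identities of this kind start with Libgober and Wood \cite{LW}, who treated the Hodge numbers of a projective manifold. If all vertices of $Q$ are primitive, Theorem \ref{thm:wall} can also be assembled from Batyrev's stringy version \cite{Bat} of their identity and the stringy Chern classes computed by Batyrev and Schaller \cite{BS}, who give the formula for reflexive polytopes. Our proof needs no condition on the vertices. Theorem \ref{thm:nef} rests on an extension of the formula to arbitrary good compactifications, Theorem \ref{thm:chern}. For Riemann--Roch methods in the local problem, see \cite{BKL2}.

\subsection*{Organization of the paper}
Section \ref{sec:background} states the results that we quote. Section \ref{sec:local} derives the local formulas from the Berline--Vergne valuation, and proves Theorems \ref{thm:wall}, \ref{thm:torus} and \ref{thm:affine}(1). In Section \ref{sec:nef} we leave the toric setting and prove Theorem \ref{thm:nef}. In Section \ref{sec:counter} we compute the spectrum of \eqref{equ:example} by hand. Section \ref{sec:further} lists the cases that we leave open.

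\section{Background}\label{sec:background}

We write $\N=\{0,1,2,\dots\}$, $[n]=\{1,\dots,n\}$ and $\Sp_f(t)=\sum_i t^{\alpha_i}$. By the symmetry of the spectrum,
\begin{equation}\label{equ:moment}
e^{ns/2}\Sp_f(e^{-s})=\sum_ie^{s(\alpha_i-n/2)}=\mu+\frac{s^2}2\sum_i\Big(\alpha_i-\frac n2\Big)^2+O(s^3).
\end{equation}
The Bernoulli polynomials are defined by $\sum_kB_k(x)z^k/k!=ze^{xz}/(e^z-1)$, and $\{x\}$ is the fractional part of $x$.

\subsection{Newton polytopes}
The \emph{Newton polytope} $Q$ of a Laurent polynomial, or of a polynomial, is the convex hull of its exponents and the origin. A Laurent polynomial is \emph{convenient} if $0$ is interior to $Q$. A polynomial is \emph{convenient} if it contains a positive power of each variable. In both cases $f$ is \emph{nondegenerate} if, for every face of $Q$ not containing $0$, the sum of the terms of $f$ on that face has no critical point in $(\C^*)^n$.

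Each facet $F$ not containing $0$ has an equation $\ell_F=1$ with $\ell_F$ linear. The \emph{Newton function} is $\nu=\max_F\ell_F$, considered on $\R^n$ in the first case and on $\R^n_{\ge0}$ in the second. If $m\in\N^n$ has exactly $k$ nonzero coordinates, we set
\[
\omega(m):=(1-t)^k(-t)^{n-k}.
\]

\begin{thm}\label{thm:newton}
Let $f$ be convenient and nondegenerate. Then $f$ is tame, and the following hold for $0<t<1$.
\begin{enumerate}[(a)]
\item If $f$ is a Laurent polynomial on $(\C^*)^n$, then $\Sp_f(t)=(1-t)^n\sum_{m\in\Z^n}t^{\nu(m)}$.
\item If $f$ is a polynomial on $\C^n$, then
\[
\Sp_f(t)=\sum_{I\subseteq[n]}(-1)^{n-|I|}(1-t)^{|I|}\sum_{m\in\N^I}t^{\nu(m)}=\sum_{m\in\N^n}\omega(m)\,t^{\nu(m)}.
\]
\end{enumerate}
\end{thm}

This combines Kouchnirenko's description \cite{Kou} of the Newton filtration on the Jacobian ring with the fact that this filtration computes the spectrum, proved in \cite{DS} for (a) and in \cite{Sab} for (b). See also \cite{Dou,Dou2}.

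In (b), only points with all coordinates positive contribute exponents less than $1$. Hence
\begin{equation}\label{equ:min}
\alpha_1=\nu_{\min}:=\min\{\nu(m) : m\in\Z_{>0}^n\}\qquad\text{whenever }\nu_{\min}<1 .
\end{equation}

\subsection{Berline--Vergne's construction}
For a rational cone $\tau\subset\R^n$, we identify $\R^n/\lin(\tau)$ with the orthogonal complement of its linear span $\lin(\tau)$, and give it the projection of $\Z^n$ as lattice. The image of a cone $\sigma$ in this quotient is denoted by $\sigma/\tau$. Integrals over $\tau$ use the Lebesgue measure for which $\Z^n\cap\lin(\tau)$ has covolume $1$.

Berline and Vergne \cite{BV} attach to every rational cone $C$ in such a quotient a function $\Psi(C,\xi)$ of a linear form $\xi$, holomorphic near $\xi=0$. We use four of its properties.
\begin{enumerate}[(P1)]
\item In each quotient, $\Psi$ extends linearly to the span of the indicator functions of rational cones. In particular, it is defined on relative interiors of cones.
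\item If $C$ contains a line, then $\Psi(C,\xi)=0$.
\item We have $\Psi(\{0\},\xi)=1$. If $C$ is a ray with primitive generator $v$, then
\[
\Psi(C,\xi)=\frac1{1-e^{\xi(v)}}+\frac1{\xi(v)}=\frac12-\frac{\xi(v)}{12}+\cdots .
\]
\item If $\sigma\subset\R^n$ is a pointed rational cone, and $\xi$ is small and negative on $\sigma\setminus\{0\}$, then
\[
\sum_{m\in\sigma\cap\Z^n}e^{\xi(m)}=\sum_{\tau\text{ a face of }\sigma}\Psi(\sigma/\tau,\xi)\int_\tau e^{\xi}.
\]
\end{enumerate}
Applying (P4) to a coordinate quadrant shows that its $\Psi$ is the product of those of its two rays. Its value at $\xi=0$ is therefore $1/4$.

\subsection{Good compactifications}

\begin{defn}\label{defn:good}
A \emph{good compactification} of $(U,f)$ is a smooth projective variety $X\supset U$ such that $D=X\setminus U$ is a simple normal crossings divisor, $f$ has a pole along every component of $D$, and near $D$ the zero divisor of $f$ is smooth and has normal crossings with $D$. We write
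\[
D=\sum_{i=1}^rE_i,\qquad P=\sum_{i=1}^rN_iE_i\quad(N_i>0)
\]
for the boundary and the pole divisor.
\end{defn}

In this situation $f$ is tame. Indeed, near a point of $D$ there are analytic coordinates in which $f=1/x^N$ or $f=y/x^N$, where the monomial $x^N$ defines $P$. Let $t$ be the coordinate on $\C$, and consider the closure of the graph of $f$ in $X\times\C$. In the first case it does not meet the boundary. In the second case it is given by $y=tx^N$, so together with its boundary it is locally a product with the $t$-line.

\begin{thm}\label{thm:irregular}
If $(X,D)$ is a good compactification of $(U,f)$, then for every real $\lambda$,
\[
\#\{i:\alpha_i\ge\lambda\}=\sum_{\substack{0\le p\le n\\ p\ge\lambda}}(-1)^{n-p}\,\chi\Big(X,\ \Omega^p_X(\log D)\big(\lfloor(p-\lambda)P\rfloor\big)\Big).
\]
\end{thm}

The sheaves on the right form the step $F^\lambda$ of Yu's irregular Hodge filtration \cite{Yu} of the de Rham complex twisted by $df$. The spectral sequence of this filtration degenerates \cite[Theorem 1.2.2]{ESY}. Chen and Yu \cite{CY} show that compactifications of the above type may be used. For a tame function the cohomology lies in degree $n$, and the jumps of the filtration on it are the spectral numbers \cite{Sab,SY}.

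We also need two positivity statements for a smooth projective variety $Y$ of dimension $d$.

\begin{thm}\label{thm:positivity}\leavevmode
\begin{enumerate}[(a)]
\item If $\mathcal E$ is a nef vector bundle on $Y$ and $L_1,\dots,L_{d-k}$ are nef divisors, then $c_k(\mathcal E)\cdot L_1\cdots L_{d-k}\ge0$.
\item If $d\ge2$ and $\Delta$ is a reduced simple normal crossings divisor with $K_Y+\Delta$ nef, then $c_2(\Omega^1_Y(\log \Delta))\cdot(K_Y+\Delta)^{d-2}\ge0$.
\end{enumerate}
\end{thm}

Part (a) is \cite[Theorem 8.2.1]{Laz}, applied to complete intersections of ample divisors approximating the $L_i$. Part (b) follows from the Miyaoka--Yau inequality for minimal pairs \cite{GT}.

\section{A McMullen-type formula for the variance}\label{sec:local}

\subsection{Weights of cones}

\begin{setup}\label{setup}
Let $\Sigma$ be a fan of pointed rational cones whose support $|\Sigma|$ is $\R^n$ or $\R^n_{\ge0}$. Let $\nu$ be a convex function on $|\Sigma|$, positive away from $0$, which agrees on each $\sigma\in\Sigma$ with a linear form $\ell_\sigma$. Put $M(\tau)=\int_\tau e^{-\nu}$.

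A \emph{wall} is a cone $\tau$ of dimension $n-1$ that lies in two maximal cones $\sigma$ and $\sigma'$. If $v$ is the primitive generator of $\sigma/\tau$, we put $J(\tau)=\ell_\sigma(v)-\ell_{\sigma'}(v)$.
\end{setup}

By convexity $J(\tau)\ge0$, and $\ell_\sigma-\ell_{\sigma'}$ is $J(\tau)$ times a primitive integral form. If $\nu$ is a Newton function and $\tau$ is the cone over a face $G$, then $M(\tau)$ and $J(\tau)$ are the numbers $M(G)$ and $J(G)$ of the introduction. (For $n=1$, the wall $\{0\}$ corresponds to the empty face.)

\begin{lem}\label{lem:weights}
Under Setup \ref{setup}, for small $s>0$ we have
\begin{equation}\label{equ:local}
\sum_{m\in|\Sigma|\cap\Z^n}e^{-s\nu(m)}=\sum_{\tau\in\Sigma}\beta_\tau(s)\,M(\tau)\,s^{-\dim\tau},
\end{equation}
where the weights $\beta_\tau$ are holomorphic at $0$ and have the following properties.
\begin{enumerate}[(a)]
\item If $\dim\tau=n$, then $\beta_\tau=1$.
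\item For every $\tau$, we have $\beta_\tau(0)=\Psi(|\Sigma|/\tau,0)$. This is zero if $|\Sigma|/\tau$ contains a line.
\item If $\tau$ is a wall, then $\beta_\tau(s)=J(\tau)s/12+O(s^2)$.
\item If $|\Sigma|=\R^n_{\ge0}$ and $\tau\subset\{x_i=0\}$ is a facet of the maximal cone $\sigma$, then $\beta_\tau(s)=1/2+\ell_\sigma(e_i)s/12+O(s^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The indicator function of $\relint\sigma$ is the alternating sum of those of the faces of $\sigma$. The same holds for $\sigma/\tau$, whose faces are the images of the faces of $\sigma$ containing $\tau$. So (P1) and (P4) give
\[
\sum_{m\in\relint(\sigma)\cap\Z^n}e^{-s\nu(m)}=\sum_{\tau\text{ a face of }\sigma}\Psi\big(\relint(\sigma/\tau),-s\ell_\sigma\big)\,M(\tau)\,s^{-\dim\tau}.
\]
Summing over $\sigma$ proves \eqref{equ:local} with
\[
\beta_\tau(s)=\sum_{\sigma\supseteq\tau}\Psi\big(\relint(\sigma/\tau),-s\ell_\sigma\big).
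\]
Part (a) is immediate. The sets $\relint(\sigma/\tau)$ partition the cone $|\Sigma|/\tau$, and at $s=0$ they are all evaluated at the same form. Thus (b) follows from (P1) and (P2).

By (P1) and (P3), an open ray with primitive generator $v$ has value $-1/2+s\ell(v)/12+O(s^2)$ at $\xi=-s\ell$. In case (c), the sum consists of the origin, which contributes $1$, and the open rays through $v$ and $-v$. In case (d), it consists of the origin and the open ray through $e_i$.
\end{proof}

\subsection{Laurent polynomials}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
Let $\Sigma$ be the fan over the faces of $Q$, and let $W=\sum_GJ(G)M(G)$. Here $|\Sigma|/\tau$ is a vector space. By Lemma \ref{lem:weights}(b), every cone of codimension at least two contributes $O(s^{3-n})$ to \eqref{equ:local}. Let $M=\int_{\R^n}e^{-\nu}$. Theorem \ref{thm:newton}(a) gives
\begin{align*}
e^{ns/2}\Sp_f(e^{-s})&=\Big(2\sinh\frac s2\Big)^n\Big(Ms^{-n}+\frac W{12}s^{2-n}+O(s^{3-n})\Big)\\
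&=M+\Big(\frac{nM}{24}+\frac W{12}\Big)s^2+O(s^3).
\end{align*}
Comparing with \eqref{equ:moment} gives $\mu=M$ and the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
We have $\Var(f)=n/12+W/(6\mu)$ with $W>0$. Replacing $Q$ by $kQ$ multiplies $\mu$, $M(G)$ and $J(G)$ by $k^n$, $k^{n-1}$ and $k^{-1}$ respectively. So the variance of $f(x_1^k,\dots,x_n^k)$ is $n/12+W/(6\mu k^2)$, which tends to $n/12$.
\end{proof}

\begin{ex}
Let $f=x^2+y^2+x^{-2}y^{-2}$. Then $\mu=12$, and each of the three vertices has $M=2$ and $J=3/2$. The right side of Theorem \ref{thm:wall} is $2+9/6=7/2$. This agrees with $\Sp_f(t)=1+3t^{1/2}+4t+3t^{3/2}+t^2$.
\end{ex}

\subsection{Polynomials}
Now let $f$ be a convenient nondegenerate polynomial. For $I\subseteq[n]$, the restriction of $\nu$ to $\R^I_{\ge0}$ fits Setup \ref{setup}. Let $W_I$ be the sum of $J(\tau)M(\tau)$ over its walls. Writing $\partial_i\nu$ for the one-sided derivative in the direction $e_i$, we put, for all $i\in[n]$,
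\[
M_I=\int_{\R^I_{\ge0}}e^{-\nu},\qquad L_{I,i}=\int_{\R^I_{\ge0}}(\partial_i\nu)\,e^{-\nu},\qquad T_I=\nu_{\min}M_I-\sum_{i=1}^nL_{I,i}.
\]
For $I=\emptyset$ the integral means evaluation at $0$. Integrating in $x_i$ first shows that
\begin{equation}\label{equ:stokes}
L_{I,i}=M_{I\setminus i}\qquad\text{for }i\in I .
\end{equation}

\begin{prop}\label{prop:affine}
We have
\[
\sum_{i=1}^\mu\Big(\alpha_i-\frac n2\Big)^2=\frac{(n-2\nu_{\min})\mu}{12}+\frac16\sum_{I\subseteq[n]}(-1)^{n-|I|}(T_I+W_I).
\]
\end{prop}

\begin{proof}
Let $\tau$ be a cone in $\R^I_{\ge0}$. The quotient $\R^I_{\ge0}/\tau$ contains a line unless $\tau$ spans a coordinate subspace, and in that case it is a coordinate orthant. Hence Lemma \ref{lem:weights} gives, modulo $s^3$,
\[
s^{|I|}\sum_{m\in\N^I}e^{-s\nu(m)}\equiv M_I+\frac s2\sum_{i\in I}M_{I\setminus i}+\frac{s^2}4\sum_{\substack{i,j\in I\\ i<j}}M_{I\setminus\{i,j\}}+\frac{s^2}{12}\Big(W_I+\sum_{i\in I}L_{I\setminus i,i}\Big).
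\]
By Theorem \ref{thm:newton}(b), we obtain $e^{ns/2}\Sp_f(e^{-s})$ modulo $s^3$ if we multiply this by $(-e^{s/2})^{n-|I|}(1+s^2/24)^{|I|}$ and sum over $I$. In the result, the first three terms give $M_I$ the total coefficient
\[
\Big(\frac s2-e^{s/2}\Big)^{n-|I|}\Big(1+\frac{s^2}{24}\Big)^{|I|}\equiv(-1)^{n-|I|}\Big(1+\frac{n+2(n-|I|)}{24}s^2\Big).
\]
Comparing with \eqref{equ:moment}, we find $\mu=\sum_I(-1)^{n-|I|}M_I$ and
\[
\sum_i\Big(\alpha_i-\frac n2\Big)^2=\frac{n\mu}{12}+\frac16\sum_I(-1)^{n-|I|}\Big((n-|I|)M_I-\sum_{i\notin I}L_{I,i}+W_I\Big).
\]
By \eqref{equ:stokes}, replacing $(n-|I|)M_I$ with $-\sum_{i\in I}L_{I,i}$ does not change the alternating sum. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}(1)]
The polynomial $f(x_1^k,\dots,x_n^k)$ is convenient and nondegenerate, with Newton function $\nu/k$. By \eqref{equ:min}, its spectrum has range $n-2\nu_{\min}/k$ when $k$ is large. By Proposition \ref{prop:affine}, we must show that
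\begin{equation}\label{equ:dilate}
\sum_I(-1)^{n-|I|}\big(k^{|I|-1}T_I+k^{|I|-2}W_I\big)
\end{equation}
is nonnegative for large $k$.

Choose $m\in\Z^n_{>0}$ with $\nu(m)=\nu_{\min}$. Since $\ell_F(m)\le\nu_{\min}$ for every $F$, and $L_{[n],i}>0$ by \eqref{equ:stokes}, we have
\[
\nu_{\min}M_{[n]}\ge\sum_im_iL_{[n],i}\ge\sum_iL_{[n],i}.
\]
So $T_{[n]}\ge0$. If $T_{[n]}>0$, it is the leading coefficient of \eqref{equ:dilate}.

If $T_{[n]}=0$, then $m=(1,\dots,1)$ and $\sum_i\ell_F(e_i)=\nu_{\min}$ for every $F$. A general point of a facet of the orthant lies in only one maximal cone, so $T_I=0$ also when $|I|=n-1$. If $\nu$ is not linear, the leading coefficient of \eqref{equ:dilate} is then $W_{[n]}>0$. If $\nu$ is linear, all $T_I$ and $W_I$ vanish.
\end{proof}

\section{Beyond the torus}\label{sec:nef}

On a good compactification, the intersections $E_i\cap E_j$ take the place of walls, and Chern numbers take the place of volumes. The weights are again local and positive: they depend only on the pole orders of the components involved.

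\begin{thm}\label{thm:chern}
Let $(X,D)$ be a good compactification of $(U,f)$. Put $\Omega=\Omega^1_X(\log D)$, $K=K_X+D$ and $\gamma=c(\Omega)\,(1+P+P^2+\cdots)$. Then $\mu=\int_X\gamma$, and
\[
\sum_{i=1}^\mu\Big(\alpha_i-\frac n2\Big)^2=\frac{n\mu}{12}+\frac16\Bigg(\int_XK\gamma+\sum_i\frac1{N_i}\int_{E_i}c_{n-1}(\Omega)+\sum_{i<j}\frac{\gcd(N_i,N_j)^2}{N_iN_j}\int_{E_i\cap E_j}\gamma\Bigg).
\]
\end{thm}

\begin{proof}
Let $s>0$ be small. Multiply the identity in Theorem \ref{thm:irregular} by $se^{s\lambda}$, integrate over $\lambda\in\R$, and substitute $x=p-\lambda$ in the $p$-th term. This gives
\[
\sum_ie^{s\alpha_i}=s\sum_{p=0}^n(-1)^{n-p}e^{sp}\int_0^\infty\chi\big(X,(\textstyle\bigwedge^p\Omega)(\lfloor xP\rfloor)\big)\,e^{-sx}\,dx .
\]
Let $y_1,\dots,y_n$ be the Chern roots of $\Omega$. The exact sequence $0\to\Omega^\vee\to T_X\to\bigoplus_i\mathcal O_{E_i}(E_i)\to0$ shows that
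\[
\operatorname{td}(X)=\prod_{j=1}^n\frac{y_j}{e^{y_j}-1}\ \prod_{i=1}^r\frac{E_i}{1-e^{-E_i}} .
\]
By the Hirzebruch--Riemann--Roch theorem, $\sum_ie^{s(\alpha_i-n/2)}=\int_XA\,\Phi$, where
\[
A=\prod_{j=1}^ne^{-s/2}\,\frac{(e^{s+y_j}-1)\,y_j}{e^{y_j}-1},\qquad
\Phi=s\int_0^\infty e^{-(s-P)x}\prod_{i=1}^r\frac{E_i\,e^{-\{N_ix\}E_i}}{1-e^{-E_i}}\,dx .
\]
Give degree one to $s$, to the Chern roots and to divisor classes. Below, dots stand for terms of degree at least three. First,
\[
A=\prod_j\frac{y_j\sinh((s+y_j)/2)}{\sinh(y_j/2)}=\prod_j(s+y_j)\cdot\Big(1+\frac{ns^2+2sK}{24}+\cdots\Big).
\]
Next, put $E_0=s-P$ and $N_0=1$. The product inside $\Phi$ has period $1$ in $x$. Summing a geometric series, we get
\[
\Phi=\frac s{s-P}\int_0^1\prod_{i=0}^r\frac{E_i\,e^{-\{N_ix\}E_i}}{1-e^{-E_i}}\,dx
=\frac s{s-P}\int_0^1\prod_{i=0}^r\Big(\sum_{k\ge0}B_k(\{N_ix\})\frac{(-E_i)^k}{k!}\Big)dx .
\]
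For positive integers $a,b,k$ we have
\[
\int_0^1B_k(\{ax\})\,dx=0,\qquad\int_0^1B_1(\{ax\})B_1(\{bx\})\,dx=\frac{\gcd(a,b)^2}{12ab}.
\]
The second formula is Franel's integral, and follows from Parseval's identity. Therefore
\[
\Phi=\frac s{s-P}\Big(1+\frac{s-P}{12}\sum_{i\ge1}\frac{E_i}{N_i}+\frac1{12}\sum_{1\le i<j}\frac{\gcd(N_i,N_j)^2}{N_iN_j}E_iE_j+\cdots\Big).
\]
Finally, $\frac s{s-P}\prod_j(s+y_j)=\sum_ds^{n-d}\gamma_d$, where $\gamma_d$ is the part of $\gamma$ in codimension $d$. If $R(s)$ is homogeneous of degree $k$ in $s$ and cohomology classes, it follows that
\[
\int_XR(s)\,\frac s{s-P}\prod_j(s+y_j)=s^k\int_XR(1)\,\gamma .
\]
We now read off the coefficients of $s^0$ and $s^2$ in $\int_XA\,\Phi$, use $(1-P)\gamma=c(\Omega)$, and compare with \eqref{equ:moment}.
\end{proof}

\begin{ex}
For $f=x^N$ on $\C\subset\mathbb P^1$ we have $\deg K=-1$ and $\mu=N-1$. The formula gives $\frac{N-1}{12}+\frac16\big(\frac1N-1\big)$, which equals $\sum_{j=1}^{N-1}\big(\frac jN-\frac12\big)^2$.
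\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
Since $\alpha_\mu-\alpha_1\le n$, it suffices to show that each integral in the second formula of Theorem \ref{thm:chern} is nonnegative. In case (1), the divisor $K=c_1(\Omega)$ is nef, and Theorem \ref{thm:positivity}(a) applies on $X$, on $E_i$ and on $E_i\cap E_j$.

In case (2), every term is a product of the nef divisors $K$ and $P$ on a subvariety, except for $K\cdot c_2(\Omega)$ and $E_i\cdot c_2(\Omega)$ when $n=3$. The first is nonnegative by Theorem \ref{thm:positivity}(b). For the second, let $D_i=(D-E_i)|_{E_i}$. The residue sequence
\[
0\to\Omega^1_{E_i}(\log D_i)\to\Omega|_{E_i}\to\mathcal O_{E_i}\to0
\]
shows that $E_i\cdot c_2(\Omega)=c_2(\Omega^1_{E_i}(\log D_i))$, and that $K_{E_i}+D_i=K|_{E_i}$ is nef. So Theorem \ref{thm:positivity}(b) applies to the surface $E_i$.
\end{proof}

\begin{cor}\label{cor:ci}
Let $Q_0,Q_1,\dots,Q_c\subset\R^{n+c}$ be lattice polytopes, with $0$ interior to $Q_0$. Let $g_i$ be a general linear combination of the monomials with exponents in $Q_i$, and suppose that
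\[
U=\{g_1=\dots=g_c=0\}\subseteq(\C^*)^{n+c}
\]
is nonempty. Then $f=g_0|_U$ is tame and satisfies Conjecture \ref{conj:main}.
\end{cor}

\begin{proof}
Choose a smooth projective toric variety $V$ whose fan refines the normal fans of all the $Q_i$. Each $g_i$ is a general section of a globally generated line bundle on $V$. By Bertini's theorem, their zero divisors are smooth and form a normal crossings divisor together with the toric boundary $\partial V$.

Let $X$ be the closure of $U$, and $D=X\cap\partial V$. The pole divisor of $g_0$ is the globally generated divisor defined by $Q_0$. Its support is all of $\partial V$, because $0$ is interior to $Q_0$. So $(X,D)$ is a good compactification with $P$ nef. The bundle $\Omega^1_X(\log D)$ is a quotient of the trivial bundle $\Omega^1_V(\log\partial V)|_X$, so it is nef. Now apply Theorem \ref{thm:nef}(1).
\end{proof}

\section{A counterexample on affine space}\label{sec:counter}

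The weights in Proposition \ref{prop:affine} come with alternating signs, and we now show that the negative ones can win. In this section $f$ is the polynomial \eqref{equ:example}. Its exponents are $6e_1$, $7e_2$, $7e_3$, $6e_4$ and
\[
a=(6,0,1,0),\qquad b=(1,5,0,1),\qquad c=(0,1,3,3).
\]

\subsection{The Newton polytope}
We name a simplicial cone by listing its generators. Each linear form in the following table equals $1$ on the exponents of $f$ that generate the cones in its row, and is less than $1$ on the other exponents.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
\text{cones}&\text{linear form}\\ \hline
abce_2,\ \ ace_2e_3&(\frac17,\frac17,\frac17,\frac17)\\
abce_4&(\frac{40}{273},\frac{25}{182},\frac{11}{91},\frac16)\\
abe_1e_4&(\frac16,\frac2{15},0,\frac16)\\
abe_1e_2&(\frac16,\frac17,0,\frac5{42})\\
bce_2e_4&(\frac5{42},\frac17,\frac5{42},\frac16)\\
ace_3e_4&(\frac17,\frac1{14},\frac17,\frac16)
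\end{array}
\]

\begin{lem}\label{lem:polytope}
These seven cones and their faces form a fan $\Sigma$ with support $\R^4_{\ge0}$, and $\nu$ is linear on each of them. The polynomial $f$ is convenient and nondegenerate, and $\alpha_1=4/7$.
\end{lem}

\begin{proof}
The six forms define facets of $Q$, and the last five facets are simplices. The relation
\begin{equation}\label{equ:circuit}
a+2c+4\cdot7e_2=6b+7e_3
\end{equation}
shows that the first is a bipyramid over the triangle $\conv(a,c,7e_2)$, which we have cut along that triangle. So the cones form a fan. Each of
\[
abc,\ \ abe_1,\ \ abe_2,\ \ abe_4,\ \ ace_2,\ \ ace_3,\ \ ace_4,\ \ bce_2,\ \ bce_4
\]
lies in two maximal cones, and every other three-dimensional cone lies in a coordinate hyperplane. Hence the support is the whole orthant.

Clearly $f$ is convenient. On each face not containing $0$, other than the bipyramid, the exponents of $f$ are linearly independent, so there is no critical point in the torus. At a critical point for the bipyramid, \eqref{equ:circuit} forces the monomials with exponents $a,c,7e_2,b,7e_3$ to take the values $\kappa,2\kappa,4\kappa,-6\kappa,-\kappa$ for some $\kappa\ne0$. The multiplicative form of \eqref{equ:circuit} would then give $2^24^4=-6^6$, which is false.

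Finally, all six forms are at most $4/7$ at $(1,1,1,1)$, and the first is at least $4/7$ on $\Z_{>0}^4$. By \eqref{equ:min}, $\alpha_1=4/7$.
\end{proof}

\subsection{The spectrum}
Most cones cancel in pairs. This cancellation at lattice height one is familiar from local zeta functions \cite{Den}. For a linear form $\ell$, positive on a rational cone $\sigma\subset\R^n_{\ge0}$ away from $0$, let
\[
R(\sigma)=\sum_{m\in\relint(\sigma)\cap\Z^n}\omega(m)\,t^{\ell(m)} .
\]

\begin{lem}\label{lem:cancel}
Suppose $\sigma\subset\{x_i=0\}$, and let $v\in\N^n$ satisfy $v_i=1$ and $\ell(v)=1$. Assume that for each $j\ne i$ with $v_j>0$, the coordinate $x_j$ is positive on $\relint\sigma$. Then $R(\sigma)+R(\sigma+\R_{\ge0}v)=0$.
\end{lem}

\begin{proof}
The lattice points in the relative interior of $\sigma+\R_{\ge0}v$ are the points $m+hv$, where $m\in\relint(\sigma)\cap\Z^n$ and $h\in\Z_{>0}$. We have $\omega(m+hv)=-\omega(m)(1-t)/t$, while $\sum_{h\ge1}t^h=t/(1-t)$.
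\end{proof}

We will also use the sum over the whole orthant. For a linear form $w=(w_1,\dots,w_n)$ with $0<w_i<1$,
\begin{equation}\label{equ:product}
\sum_{m\in\N^n}\omega(m)\,t^{w(m)}=\prod_{i=1}^n\frac{t^{w_i}-t}{1-t^{w_i}} .
\end{equation}
At $t=e^{-s}$, the $i$-th factor times $e^{s/2}$ is
\[
\frac{\sinh((1-w_i)s/2)}{\sinh(w_is/2)}=\frac{1-w_i}{w_i}\Big(1+\frac{1-2w_i}{24}s^2+O(s^4)\Big).
\]
Hence, whenever \eqref{equ:product} is a finite sum of powers of $t$, their exponents have
\begin{equation}\label{equ:qh}
\text{mean }\frac n2\quad\text{and variance }\frac{n-2\sum_iw_i}{12}.
\end{equation}
This is the weighted homogeneous equality of \cite{Dim,Her}.

For $1\le j\le90$, let
\[
\rho_j=\Big\{\frac j{91}\Big\}+\Big\{\frac{-6j}{91}\Big\}+\Big\{\frac{30j}{91}\Big\},
\]
and let $\theta_j\in(0,1]$ be congruent to $j/13$ modulo $1$. For a positive integer $k$, define
\[
G_k(t)=\sum_{j=1}^{90}\ \sum_{h=0}^{k-1}t^{\,\rho_j+(\theta_j+h)/k}.
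\]

\begin{prop}\label{prop:spectrum}
We have
\begin{equation}\label{equ:spectrum}
\Sp_f(t)=\big(t^{1/7}+\dots+t^{6/7}\big)^4+G_6(t)-G_7(t).
\end{equation}
Moreover, $\sum_jt^{\rho_j}$ equals \eqref{equ:product} for $n=3$ and $w=\frac1{91}(11,16,25)$.
\end{prop}

\begin{proof}
We begin with the second statement. A bar denotes projection to the first three coordinates. The point $\bar m=p\bar a+q\bar b+r\bar c$ is integral if and only if $6p+q$, $5q+r$ and $p+3r$ are integers. This means that
\[
(p,q,r)\equiv\tfrac j{91}(1,-6,30)\pmod{\Z^3}\qquad\text{for some }0\le j\le90 .
\]
We call $j$ the \emph{class} of $\bar m$. The form $w$ is $1$ on $\bar a,\bar b,\bar c$, so $w(\bar m)=p+q+r$. We claim that
\begin{equation}\label{equ:class}
\sum_{\substack{\bar m\text{ of class }j\\ p,q,r\ge0}}\omega(\bar m)\,t^{p+q+r}=\begin{cases}t^{\rho_j}&\text{if }j\ne0,\\ 0&\text{if }j=0.\end{cases}
\end{equation}
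If $j\ne0$, then none of $p,q,r$ is an integer. So $\omega(\bar m)=(1-t)^3$, which cancels the three geometric series. If $j=0$, we group the terms by the number of nonzero entries of $(p,q,r)$ and obtain $-t^3-3t^2(1-t)+3t^2(1-t)+t^3=0$.

The orthant $\R^3_{\ge0}$ is subdivided into $\bar a\bar b\bar c$, $\bar a\bar be_1$, $\bar b\bar ce_2$ and $\bar a\bar ce_3$. The faces containing $e_1$, $e_2$ or $e_3$ cancel in pairs, by Lemma \ref{lem:cancel} with $v=\bar a$, $\bar b$ or $\bar c$ respectively. So \eqref{equ:product} is the sum of \eqref{equ:class} over $j$, as asserted.

For the first statement, let $\nu_k$ be the function that is linear on each cone of $\Sigma$ and equals $1$ at $a$, $b$, $c$, $ke_1$, $7e_2$, $7e_3$ and $ke_4$. Put
\[
S_k=\sum_{m\in\N^4}\omega(m)\,t^{\nu_k(m)} .
\]
We have $\nu_6=\nu$, so $S_6=\Sp_f$. The function $\nu_7$ is the linear form $\frac17(1,1,1,1)$, so $S_7$ is the first term of \eqref{equ:spectrum}. It remains to show that $S_k-G_k$ does not depend on $k$.

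Cones containing neither $e_1$ nor $e_4$ make contributions independent of $k$. By Lemma \ref{lem:cancel}, each of the following three disjoint families contributes zero:
\begin{itemize}
\item the cones containing $e_1$, taking $v=a$ and $i=3$;
\item the cones containing $e_2$ and $e_4$, taking $v=b$ and $i=1$;
\item the cones containing $e_3$ and $e_4$, taking $v=c$ and $i=2$.
\end{itemize}
What is left are the faces of $abce_4$ that contain $e_4$. Their relative interiors consist of the points
\[
m=pa+qb+rc+\lambda e_4,\qquad p,q,r\ge0,\quad\lambda>0 .
\]
Such a point is integral exactly when $\bar m$ is integral, say of class $j$, and
\[
\lambda\equiv-q-3r\equiv-\frac{84j}{91}\equiv\frac j{13}\pmod 1 .
\]
We have $\nu_k(m)=p+q+r+\lambda/k$ and $\omega(m)=(1-t)\,\omega(\bar m)$. By \eqref{equ:class}, these points contribute
\[
\sum_{j=1}^{90}t^{\,\rho_j+\theta_j/k}\,\frac{1-t}{1-t^{1/k}}=G_k(t).\qedhere
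\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}(2)]
Setting $t=1$ in \eqref{equ:spectrum} gives $\mu=6^4-90=1206$. By Lemma \ref{lem:polytope} and symmetry, $\alpha_\mu=24/7$, so $(\alpha_\mu-\alpha_1)/12=5/21$.

By \eqref{equ:qh}, the first term of \eqref{equ:spectrum} contributes $6^4\cdot5/21$ to $\sum_i(\alpha_i-2)^2$. For the other two terms we use the identity
\[
\sum_{h=0}^{k-1}\Big(\rho+\frac{\theta+h}k-2\Big)^2=k\Big(\Big(\rho-\frac32\Big)^2+\frac1{12}\Big)+2\Big(\rho-\frac32\Big)\Big(\theta-\frac12\Big)+\frac{B_2(\theta)}k,
\]
where $B_2(\theta)=\theta^2-\theta+1/6$. The middle term cancels between $G_6$ and $G_7$. Since $(11+16+25)/91=4/7$, Proposition \ref{prop:spectrum} and \eqref{equ:qh} give
\[
\sum_{j=1}^{90}\Big(\Big(\rho_j-\frac32\Big)^2+\frac1{12}\Big)=90\cdot\frac5{21}.
\]
Also $\sum_{h=1}^{13}B_2(h/13)=1/78$, so $\sum_{j=1}^{90}B_2(\theta_j)=7/78-1/6=-1/13$. Altogether,
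\[
\sum_{i=1}^\mu(\alpha_i-2)^2=(6^4-90)\cdot\frac5{21}-\frac1{13}\Big(\frac16-\frac17\Big)=\frac{5\mu}{21}-\frac1{546}.
\]

For $n>4$, consider $f+x_5^2+\dots+x_n^2$, which is convenient and nondegenerate. By Theorem \ref{thm:newton}(b), each square multiplies $\Sp_f(t)$ by $t^{1/2}$. This changes neither the variance nor the range.
\end{proof}

\begin{rem}
Proposition \ref{prop:affine} gives an independent check. From the table one finds that the alternating sum of the $T_I$ is $-11/42$, and that of the $W_I$ is $5/21+1/78$. Their total is $-1/91$, which is six times $-1/546$.
\end{rem}

\begin{rem}\label{rem:BKL}
Formula \eqref{equ:spectrum} has the same shape as the formula for Yomdin series conjectured by Steenbrink and proved by M.~Saito \cite{Sai}. If we replace $G_6$ by $G_8$, we get $1386$ exponents between $4/7$ and $24/7$, and the error term changes sign. These are the Milnor number and the extreme spectral numbers of the counterexample to Hertling's local conjecture in \cite{BKL,BKL2}.
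\end{rem}

\section{Further Questions and Remarks}\label{sec:further}

We end with the cases of Conjecture \ref{conj:main} that our results do not decide.

\subsection*{Questions}
\begin{enumerate}
\item \textbf{Three variables.} Does the conjecture hold for all tame polynomials on $\C^3$? Our counterexample needs four variables, and Theorem \ref{thm:nef}(2) does not apply to affine space.
\item \textbf{Degenerate Laurent polynomials.} Is $\Var(f)\ge n/12$ for every tame function on $(\C^*)^n$? A degenerate function may require blow-ups of the boundary that are not toric, after which $\Omega^1_X(\log D)$ need not be nef.
\item \textbf{A uniform dilation factor.} The threshold for $k$ in Theorem \ref{thm:affine}(1) depends on $f$. Can it be chosen to depend only on $n$? Is $k\ge2$ always enough?
\end{enumerate}

\end{document}
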